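# A short proof of the Saha–Srinivasan theorem on scheduling with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha and Srinivasan proved that generalized assignment with outliers can be solved with no loss in profit, a factor $1+\varepsilon$ in cost and a factor $2+\varepsilon$ in makespan. We give a self-contained proof of about one page. The algorithm repeatedly solves a linear program and deletes the variables that are zero. Its analysis is one chain of inequalities. A short variant reduces the exponent of the running time from $O(1/\varepsilon^2)$ to $O(1/\varepsilon)$ and achieves the factor $2$ on all machines but one.

## 1. The theorem and what is new

There are $n$ jobs and $m$ machines. Running job $j$ on machine $i$ takes time $p_{ij}$, costs $c_{ij}$ and earns profit $\pi_j$. A *schedule* either assigns each job to one machine or rejects it. A rejected job takes no time, costs nothing and earns nothing. The *load* of a machine is the total time of its jobs, and the *makespan* is the largest load. We are also given a profit target $\Pi$ and a cost budget $C$. All these numbers are nonnegative integers; rational data can be scaled.

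Assume that some schedule has profit at least $\Pi$ and cost at most $C$, and let $T^*$ be the least makespan of such a schedule. Fix a rational $\varepsilon\in(0,1]$.

**Theorem 1** (Saha and Srinivasan [12, Theorem 3.1]). *A deterministic polynomial-time algorithm finds a schedule with profit at least $\Pi$, cost at most $(1+\varepsilon)C$ and makespan at most $(2+\varepsilon)T^*$.*

This is the main theorem of [12]: the extension of the Shmoys–Tardos theorem to droppable jobs announced in its abstract.

### Previous results

Without rejection, Lenstra, Shmoys and Tardos [10] obtained makespan $2T^*$, and Shmoys and Tardos [13] obtained it together with cost at most $C$. With rejection, Gupta, Krishnaswamy, Kumar and Segev [5] obtained profit $\Pi$, cost $(1+\varepsilon)C$ and makespan $3T^*$. They also observed that some loss in cost is unavoidable unless P = NP.

To my knowledge, Theorem 1 is still the best guarantee, and [12] contains its only published proof. That proof has five stages:

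1. Enumerate up to $1/\varepsilon^2$ expensive assignments.
2. Run a random walk in a polytope while dropping and merging constraints.
3. Classify the vertices at which the walk can stop into five graph configurations.
4. Bound the size of each configuration and round it by its own rule.
5. Derandomize.

Recently, Bruchhold et al. [4] used guessing and iterative relaxation to obtain the makespan factor $2+\varepsilon$ for a related problem, in which a constant number of covering constraints are met approximately.

### Contribution

Sections 2 and 3 prove Theorem 1 in full. We keep stage 1 and replace stages 2–5 by one loop and one count. Two choices make this possible.

* Profit is the only quantity that must not deteriorate, so we make it the objective. In [12] it is a constraint that has to be protected throughout.
* Cost becomes one more packing constraint, treated exactly like a machine. The $\varepsilon$ of room in the makespan pays for it, through the identity $\frac1{1+\varepsilon}+\frac{\varepsilon}{1+\varepsilon}=1$.

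Section 4, which is not needed for Theorem 1, proves a stronger statement that appears to be new.

**Theorem 2.** *The guarantees of Theorem 1 can be achieved in time $(mn+1)^{O(1/\varepsilon)}$ times a fixed polynomial in the input size, and with load at most $2T^*$ on all machines but one.*

### Credit for the ingredients

Rounding with error bounded by column sums goes back to Beck and Fiala [3] and Karp et al. [7]. The statement of the lemma in Section 2 is not new. After scaling, it is the partition-matroid case of a result of Linhares, Olver, Swamy and Zenklusen [11], which is stated for column sums in [6, Theorem 3.6]. I have not seen it observed that this lemma implies Theorem 1.

Counting the slacks $1-x_e$ is a known device in iterative relaxation [2, 8, 9]; see [1, §5.2] for its use with makespan. Our version omits the usual bookkeeping: it fixes no variables, updates no budgets and keeps no list of dropped constraints. The rejection machine and the guessing of expensive assignments come from [5].

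None of these results is assumed. We use only two textbook facts about linear programming:

* An optimal vertex of a nonempty rational polytope can be computed in polynomial time.
* At a vertex of a polytope in $\mathbb R^d$, at least $d$ of the defining constraints are tight.

## 2. Rounding by deleting zeros

Add a machine $0$ for rejected jobs. A *pair* is $e=(i,j)$, where $0\le i\le m$ and $j$ is a job. Pairs $(0,j)$ have zero time, cost and profit. A schedule is now a set that contains exactly one pair of each job.

For a vector $a$ indexed by pairs, write $a(S)=\sum_{e\in S}a(e)$. Given a set $E$ of pairs, call $e\in E$ *forced* if it is the only pair of its job in $E$, and *free* otherwise.

**Lemma.** *Let $E$ be a set of pairs and let $w\in\mathbb Q^E$. For $r=1,\dots,q$, let $a_r\in\mathbb Q_{\ge0}^E$ be given, with a rational budget $b_r$ and a rational tolerance $\delta_r>0$. Suppose that*

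$$\sum_{r=1}^q\frac{a_r(e)}{\delta_r}\le1\qquad\text{for every free pair }e\in E.\tag{1}$$

*Suppose also that some unknown schedule $O\subseteq E$ satisfies $a_r(O)\le b_r$ for all $r$. Then in polynomial time we can find a schedule $S\subseteq E$ with*

$$w(S)\ge w(O)\qquad\text{and}\qquad a_r(S)\le b_r+\delta_r\ \text{ for all }r.$$

*Proof.* For any $S\subseteq E$, call $r$ *overfull* if $a_r(S)>b_r+\delta_r$. Let $\mathrm{LP}(S)$ be the program that maximizes $w\cdot x$ over $x\in\mathbb R_{\ge0}^S$ subject to

$$\sum_{i:\,(i,j)\in S}x_{ij}=1\quad\text{for each job }j,\qquad\quad a_r\cdot x\le b_r\quad\text{for each overfull }r.$$

The algorithm is:

> Start with $S=E$. Compute an optimal vertex $x$ of $\mathrm{LP}(S)$ and replace $S$ by $\{e\in S:x_e>0\}$. Repeat until $S$ does not change.

This takes at most $|E|$ rounds. The indicator vector of $O$ is feasible in the first round. Since $a_r\ge0$, shrinking $S$ makes no new index overfull, so each solution remains feasible in the next round. Hence $w\cdot x\ge w(O)$ throughout.

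Consider the final $S$ and $x$, and let $k$ be the number of overfull indices. No nonnegativity constraint is tight at the vertex $x$, and there are only $n+k$ other constraints. Thus $|S|\le n+k$. If $k>0$, then

$$k\;<\;\sum_{r\text{ overfull}}\frac{a_r(S)-a_r\cdot x}{\delta_r}\;=\;\sum_{e\in S}(1-x_e)\sum_{r\text{ overfull}}\frac{a_r(e)}{\delta_r}\;\le\;\sum_{e\in S}(1-x_e)\;=\;|S|-n\;\le\;k.$$

The strict inequality holds because an overfull $r$ has $a_r(S)>b_r+\delta_r$ and $a_r\cdot x\le b_r$. The next inequality uses (1) for free pairs and $x_e=1$ for forced pairs.

This contradiction shows that $k=0$. So $a_r(S)\le b_r+\delta_r$ for all $r$, and $|S|\le n$. Every job has a pair in $S$, hence exactly one. Therefore $S$ is a schedule, $x$ is its indicator vector, and $w(S)\ge w(O)$. ∎

We may also allow $\delta_r=0$ when $a_r$ vanishes on all free pairs. In that case all schedules in $E$ have the same value of $a_r$, so the constraint can be omitted. This covers every zero tolerance below.

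## 3. Proof of Theorem 1

Suppose first that we are given an integer $T\ge T^*$. Fix a schedule $O$ with profit at least $\Pi$, cost at most $C$ and makespan at most $T$. Let $E$ be the set of pairs with $p_e\le T$.

To *guess $O$ on a set $F$* of pairs means the following. Guess $O\cap F$ by exhaustive search, delete $F\setminus O$ from $E$, and force each pair of $O\cap F$ by deleting the other pairs of its job. After the correct guess, $O\subseteq E$ still holds and no free pair lies in $F$.

Guess $O$ on the pairs of cost greater than $\varepsilon^2C/(1+\varepsilon)$. The schedule $O$ contains at most $(1+\varepsilon)/\varepsilon^2$ of them, so there are at most $(mn+1)^{2/\varepsilon^2}$ guesses.

Apply the lemma with profit as the objective $w$, and with these constraints:

| Quantity | Budget | Tolerance |
|---|---|---|
| load of machine $i$, for $i=1,\dots,m$ | $T$ | $(1+\varepsilon)T$ |
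| total cost | $C$ | $\varepsilon C$ |

A free pair $e$ contributes to the cost and to at most one load. So (1) holds:

$$\frac{p_e}{(1+\varepsilon)T}+\frac{c_e}{\varepsilon C}\;\le\;\frac1{1+\varepsilon}+\frac{\varepsilon}{1+\varepsilon}\;=\;1.$$

For the correct guess, the lemma returns a schedule with profit at least $\Pi$, cost at most $(1+\varepsilon)C$ and makespan at most $(2+\varepsilon)T$. We run all guesses, abandon those whose LP is infeasible, and accept any schedule that meets these three bounds.

This procedure succeeds for every integer $T\ge T^*$. Binary search on $\{0,\dots,\sum_{i,j}p_{ij}\}$ finds a value $T$ at which it succeeds, such that either $T=0$ or it fails at $T-1$. In both cases $T\le T^*$. ∎

**Remark.** The proof is unchanged if profits depend on the machine. It also handles any constant number $d$ of cost functions with budgets $C_1,\dots,C_d$. For each $s$, guess $O$ on the pairs whose $s$-th cost exceeds $\varepsilon^2C_s/(d(1+\varepsilon))$. The cost terms in (1) then again sum to at most $\varepsilon/(1+\varepsilon)$.

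## 4. Proof of Theorem 2

Gupta et al. [5] treat the rejected profit as the load of machine $0$. After rounding, they repair the profit by scheduling one more job, which can raise one load to $3T$. We choose this job and its machine *before* rounding, and keep room for it.

Fix $T$, $O$ and the initial set $E$ as in Section 3. Guess $O$ on the pairs of cost greater than $\varepsilon C$; it contains at most $1/\varepsilon$ of them. Call a job $j$ *available* if at this point $E$ contains a pair $(i,j)$ with $i\ge1$. The algorithm tries both of the following cases.

**Case 1: $O$ rejects no available job.** Delete $(0,j)$ for every available $j$. Apply the lemma with $w=-c$ and only the load constraints, each with budget $T$ and tolerance $T$. Condition (1) holds because $p_e\le T$. The result runs the same jobs as $O$, with cost at most $C$ and makespan at most $2T$.

**Case 2: $O$ rejects some available job.** Guess a most profitable such job $j^*$, and choose any $(i^*,j^*)\in E$ with $i^*\ge1$. This pair takes time at most $T$. It costs at most $\varepsilon C$, because all costlier pairs remaining in $E$ belong to $O$. Now restrict $E$ further:

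1. Force the pair $(0,j^*)$.
2. Delete $(0,j)$ for every available job $j$ with $\pi_j>\pi_{j^*}$.
3. Guess $O$ on the pairs $(i^*,j)$ with $p_{i^*j}>\varepsilon T$. It contains at most $1/\varepsilon$ of them.

We still have $O\subseteq E$. Apply the lemma with $w=-c$ and these constraints:

| Quantity | Budget | Tolerance |
|---|---|---|
| load of machine $i$, for $i\notin\{0,i^*\}$ | $T$ | $T$ |
| load of machine $i^*$ | $T$ | $\varepsilon T$ |
| sum of $\pi_j$ over rejected jobs | $\sum_j\pi_j-\Pi$ | $\pi_{j^*}$ |

Each pair occurs in only one constraint, so (1) says that the coefficient of a free pair is at most the corresponding tolerance. For the first row this is $p_e\le T$. For the second it follows from step 3. For the third it follows from step 2, since a job with a free pair is available.

We obtain a schedule that rejects $j^*$, has profit at least $\Pi-\pi_{j^*}$ and costs at most $C$. Its load is at most $(1+\varepsilon)T$ on $i^*$ and at most $2T$ elsewhere. Move $j^*$ to machine $i^*$. The profit becomes at least $\Pi$, the cost at most $(1+\varepsilon)C$, and the load of $i^*$ at most $(2+\varepsilon)T$. The other loads do not change.

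There are at most $(n+1)(mn+1)^{2/\varepsilon}$ guesses in total. Accept any schedule that meets all these bounds, and search for $T$ as in Section 3. ∎

This second proof uses the lemma only when each pair occurs in one constraint. Once forced jobs are removed, that case is the Shmoys–Tardos theorem with machine-dependent bounds [13]. So Theorem 1 also reduces, as a black box, to the theorem that it generalizes.
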